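\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\dd}{\mathsf d}
\newcommand{\kk}{\mathsf k}
\newcommand{\MW}{\mathbf{MW}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\Ms}{\operatorname{Ms}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\interp}[1]{\llbracket #1\rrbracket}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}~}

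\begin{document}

\title{The Many-Worlds Calculus for Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Many-Worlds calculus is universal and complete for linear maps over any commutative semiring. We study its extension to mixed states. We add a discard and a few rules on small systems, and prove completeness over the Booleans, all fields, all rings of positive characteristic, and the usual number rings of quantum computing. Among subsemirings of number fields, we determine exactly when these rules are complete. Over the integers or the non-negative reals, no theory of bounded dimension is complete. One auxiliary generator restores completeness for every commutative semiring with involution.

As an application, we give a complete axiomatization of the mixed-state Clifford+T ZX-calculus, and prove that no finite one exists.
\end{abstract}

\maketitle

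\section{Introduction}

A model of open systems must be able to forget data, as well as pair it and branch on it. The Many-Worlds calculus of Chardonnet, de Visme, Valiron and Vilmart~\cite{MW} handles pairing and branching in a single colored PROP, with weights in a commutative semiring $R$. Its main theorem states that diagrams represent all matrices over $R$, and that the equational theory proves all equalities between them. This theorem is about pure processes. The conclusion of~\cite{MW} asks for a complete theory for mixed states.

\runin{Mixed States.}
Once $R$ carries an involution and wires can be discarded, diagrams denote completely positive maps $\rho\mapsto\sum_k f_k\rho f_k^\dagger$~\cite{CPM}. Such a map has many families of Kraus operators $f_k$, and a complete theory must connect all of them. The set of all valid equations does so trivially, so the question is whether small equations suffice. We call a theory \emph{bounded} when the dimensions of the boundaries of its equations are bounded.

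\runin{Limitation of Current Approaches and Objective.}
The general tool available is the discard construction of Carette, Jeandel, Perdrix and Vilmart~\cite{discard}, which makes the discard absorb every isometry. It yields a complete theory exactly when any two purifications of a map are connected by isometries. This holds over $\C$, so that case of the question essentially follows from~\cite{discard}. It fails for the Clifford+T ring $\Z[i,1/\sqrt2]$, as shown in the same paper, and to our knowledge no complete axiomatization of this fragment with discard has been given since. Our objective is to find out how much of the range of~\cite{MW}, namely all commutative semirings, survives the passage to mixed states.

\runin{Contributions.}
We introduce a bounded theory $\cE$, made of three structural equations and three rules of dimension at most four. A \emph{proper unit vector} is a family of at least two non-zero scalars with $\sum_i a_i\bar a_i=1$. We prove the following.
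\begin{itemize}
\item The theory $\cE$ is complete over the Booleans, all fields, all rings of positive characteristic, and all integrally closed rings of algebraic numbers with a proper unit vector (Theorem~\ref{thm:complete}). For subsemirings of number fields, this last condition is also necessary (Theorem~\ref{thm:exact}).
\item With the discard alone, the full range cannot be reached. No bounded theory is complete over $\N$, $\mathbb R_{\ge0}$, $\Z$, $\Z[i]$ or $\Q[\pi]$ (Theorem~\ref{thm:unbounded}).
\item With one auxiliary generator, a bounded theory is complete over \emph{every} commutative semiring with involution (Theorem~\ref{thm:all}).
\item For the Clifford+T ZX-calculus, the discard construction becomes complete after adding one equation for each odd prime. None of these can be omitted, and no finite theory is complete (Theorem~\ref{thm:zx}).
\end{itemize}
The completeness proof for $\cE$ first relates two Kraus families in the presence of extra operators, which we call a catalyst. It then shows that the catalyst can be borrowed from the families themselves.

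\section{The Many-Worlds Calculus with Discard}

Throughout, $R$ is a commutative semiring with $0\ne1$ and with an involutive automorphism $a\mapsto\bar a$, possibly the identity. Subsemirings of $\C$ are always assumed closed under complex conjugation, which is then their involution. We call $|a|^2:=a\bar a$ a \emph{norm}, and write $\Sigma$ for the semiring of finite sums of norms.

\subsection{The Pure Language}

The types of~\cite{MW} are generated by $A,B::=\zero\mid\one\mid A\oplus B\mid A\otimes B$. Each type denotes a free semimodule $M_A$ with a canonical finite basis. A wire can be disabled, so a wire of type $A$ denotes $R\oplus M_A$. An object $\cA=A_1\parallel\dots\parallel A_n$ denotes $H_\cA:=\bigotimes_i(R\oplus M_{A_i})$, and the empty object $\varnothing$ denotes $R$.

Let $\MW$ be the colored PROP of world-labeled diagrams, with the world-agnostic compositions, modulo the equational theory of~\cite{MW}. We need only the following result about it.

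\begin{thm}[{\cite[Sections 4--6]{MW}}]\label{thm:pure}
The semantics of $\MW$ is a symmetric monoidal functor. It is a bijection from $\MW(\cA,\cB)$ to the set of matrices $H_\cA\to H_\cB$.
\end{thm}

We therefore name a pure diagram by its matrix. We write $\underline n$ for the type $\one\oplus\dots\oplus\one$ with $n$ summands, and $\underline 0:=\zero$. The basis of $H_{\underline n}$ is $e_0,\dots,e_n$, where $e_0$ stands for the disabled wire. In particular, a wire of type $\one$ has dimension two and can serve as a qubit.

\subsection{Adding the Discard}

\begin{defi}
The colored PROP $\MW^\dd$ is obtained by freely adding to $\MW$ a generator $\dd:\one\to\varnothing$. We write $\dd^r$ for $r$ parallel copies of it.

A \emph{theory} is a set of equations between diagrams, imposed on top of the pure equations. An equation between diagrams $\cA\to\cB$ has \emph{dimension} $\dim H_\cA\cdot\dim H_\cB$. A theory is \emph{bounded} if the dimensions of its equations are bounded.
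\end{defi}

A bounded theory may be infinite, and its diagrams may have arbitrarily large interiors. The pure equations are not counted.

\section{Semantics}

\subsection{Superoperators}

A diagram $D:\cA\to\cB$ denotes a linear map $\interp D$ from square matrices over $H_\cA$ to square matrices over $H_\cB$. A pure diagram $f$ denotes $\rho\mapsto f\rho f^\dagger$, where $\dagger$ is the conjugate transpose, and $\dd$ denotes the trace. The two compositions are interpreted by composition and tensor product. A theory is \emph{complete} if it identifies two diagrams exactly when they have the same semantics.

A \emph{state} is a diagram without inputs, and its semantics is a square matrix. Bending the inputs of $D$ with pure caps gives a state whose semantics is the Choi matrix of $\interp D$. This operation is undone by cups and respects every theory. We therefore regard all equations as equations between states, and check completeness on states only.

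\subsection{Kraus Multisets}

For a semimodule $V$, let $\Ms(V)$ be the monoid of finite multisets of non-zero elements of $V$. We write its elements as $X=[x_1]+\dots+[x_m]$, with the convention $[0]=0$. For a linear map $\varphi$, let $\varphi X:=\sum_i[\varphi x_i]$. For $k\in\N$, the notation $kX$ means the $k$-fold sum.

The \emph{Kraus multiset} of a diagram is defined by $\Kr(f):=[f]$ for pure $f$, and $\Kr(\dd):=[e_0^T]+[e_1^T]$. For composite diagrams, we compose or tensor the elements in all pairs. This respects the equations of $\MW^\dd$. If $\Kr(D)=\sum_k[f_k]$, then $\interp D(\rho)=\sum_kf_k\rho f_k^\dagger$. In particular, a state with multiset $X=\sum_i[x_i]$ denotes the \emph{Gram matrix}
\[G(X):=\sum_i x_ix_i^\dagger .\]

\begin{prop}[Universality]\label{prop:univ}
Every finite multiset of matrices $H_\cA\to H_\cB$ is the Kraus multiset of a diagram. Hence diagrams denote exactly the completely positive maps.
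\end{prop}
\begin{proof}
Pad the multiset with zeros and index it as $(f_u)_{u\in\{0,1\}^r}$. Take $(\id\parallel\dd^r)\circ\sum_uf_u\otimes e_u$.
\end{proof}

For each type $A$, we fix a diagram $\dd_A:A\to\varnothing$ with multiset $\sum_e[e^T]$, where $e$ ranges over the basis of $H_A$.

\begin{lem}\label{lem:span}
Suppose that $R$ is contained in a ring with involution $R'$ in which $\sum_i|a_i|^2=0$ forces all $a_i=0$. If $G(X)=G(Y)$, then the same $R'$-linear forms vanish on $X$ and on $Y$. If $R'$ is a field, $X$ and $Y$ thus have the same span over $R'$.
\end{lem}
\begin{proof}
For a row vector $\psi$, we have $\sum_{x\in X}|\psi x|^2=\psi G(X)\psi^\dagger$.
\end{proof}

\section{The Equational Theory}

The theory $\cE$ has two layers. The \emph{structural equations}, on wires of type $\one$, are
\begin{equation}\tag{S}
\dd\circ e_0\equiv\id_\varnothing,\qquad
\dd\circ\mathrm{NOT}\equiv\dd,\qquad
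\dd^3\circ\mathrm{Toffoli}\equiv\dd^3 .
\end{equation}
For an $m\times n$ matrix $\lambda$, let $\dd\langle\lambda\rangle:=\dd_{\underline m}\circ(1\oplus\lambda):\underline n\to\varnothing$. The summand $1$ plays the role of the world $\star$ of~\cite{MW}, in which the diagram is not used. The remaining rules are
\begin{gather}
\dd\big\langle(a_1,\dots,a_m)^T\big\rangle\equiv\dd\big\langle(b_1,\dots,b_n)^T\big\rangle
\quad\text{whenever }\textstyle\sum_i|a_i|^2=\sum_j|b_j|^2,\tag{N}\\
\dd\left\langle\begin{smallmatrix}a&1\\1&0\\0&\bar a\end{smallmatrix}\right\rangle\equiv
\dd\left\langle\begin{smallmatrix}1&\bar a\\a&0\\0&1\end{smallmatrix}\right\rangle
\quad\text{for all }a\in R,\tag{B}\\
\dd\left\langle\begin{smallmatrix}1&1&1\\1&0&0\\0&1&0\\0&0&1\end{smallmatrix}\right\rangle\equiv
\dd\left\langle\begin{smallmatrix}1&1&0\\0&1&1\\1&0&1\end{smallmatrix}\right\rangle.\tag{Q}
\end{gather}
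Their dimensions are $2$, $3$ and $4$. In (N), either list may be empty.

\begin{lem}\label{lem:kraus}
Two diagrams are equal modulo \textup{(S)} if and only if they have the same Kraus multiset.
\end{lem}
\begin{proof}
The equations (S) preserve $\Kr$. Conversely, sliding the discards to the bottom puts any diagram in the form $(\id\parallel\dd^r)\circ f$ with $f$ pure. The first equation of (S) lets us increase $r$, so we may give two diagrams the same $r$. If their multisets agree, their pure parts then differ by a permutation $\sigma$ of $\{0,1\}^r$. It remains to show that $\dd^r\circ\sigma\equiv\dd^r$.

Every such permutation is computed by a circuit $C$ of NOT and Toffoli gates, with $l$ ancillas that start and end at $0$~\cite{Toffoli}. By Theorem~\ref{thm:pure} and (S),
\[\dd^r\circ\sigma\equiv\dd^{r+l}\circ(\sigma\parallel e_0^{\otimes l})
=\dd^{r+l}\circ C\circ(\id\parallel e_0^{\otimes l})
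\equiv\dd^{r+l}\circ(\id\parallel e_0^{\otimes l})\equiv\dd^r.\qedhere\]
\end{proof}

An equation of dimension $d$ gives a pair $P,P'\in\Ms(R^d)$. A \emph{move} of this equation replaces $\varphi P+Z$ by $\varphi P'+Z$, or conversely, where $\varphi:R^d\to R^n$ is linear and $Z\in\Ms(R^n)$.

\begin{lem}\label{lem:moves}
Let $\Gamma$ be a theory.
\begin{enumerate}
\item If two states are equal modulo $\Gamma$, their multisets are connected by moves of equations of $\Gamma$.
\item Suppose that $\Gamma$ proves \textup{(S)} and an equation with multisets $P+[e_0]$ and $P'+[e_0]$, where all vectors of $P$ and $P'$ have $e_0$-coordinate zero. Then any two states with multisets $\varphi P+Z$ and $\varphi P'+Z$ are equal modulo $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A state containing a state $L$ as a subdiagram can be written $C\circ L$. If $\Kr(C)=\sum_k[\varphi_k]$, its multiset is $\sum_k\varphi_k\Kr(L)$. Rewriting $L$ thus amounts to one move for each $k$.

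(2) We may assume $\varphi e_0=0$. Compose both sides of the equation with a diagram whose multiset is $[\varphi]+\sum_{z\in Z}[ze_0^T]$, and apply Lemma~\ref{lem:kraus}.
\end{proof}

After bending, the multiset of $\dd\langle\lambda\rangle$ consists of $e_0$ and the rows of $\lambda$. So let $\sim$ be the least equivalence on $\Ms(R^n)$ that is compatible with sums and satisfies, for all vectors $x,y,z$,
\begin{align*}
\text{(N)}&&\textstyle\sum_i[a_ix]&\sim\textstyle\sum_j[b_jx]\quad\text{whenever }\sum_i|a_i|^2=\sum_j|b_j|^2,\\
\text{(B)}&&[ax+y]+[x]+[\bar ay]&\sim[x+\bar ay]+[ax]+[y],\\
\text{(Q)}&&[x+y+z]+[x]+[y]+[z]&\sim[x+y]+[y+z]+[x+z].
\end{align*}
Linear maps preserve $\sim$. By Proposition~\ref{prop:univ} and Lemma~\ref{lem:moves}, two states are equal modulo $\cE$ exactly when their multisets are related by $\sim$.

\begin{prop}[Soundness]\label{prop:sound}
Let $\beta(u,v)$ be linear in $u$ and antilinear in $v$. The sum of the $\beta(v,v)$ takes the same value on both sides of \textup{(N)}, \textup{(B)} and \textup{(Q)}. In particular, $X\sim Y$ implies $G(X)=G(Y)$.
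\end{prop}
\begin{proof}
This is immediate for (N). Both sides of (B) give
\[(1+|a|^2)\big(\beta(x,x)+\beta(y,y)\big)+a\beta(x,y)+\bar a\beta(y,x).\]
Both sides of (Q) contain each diagonal term twice and each cross term once. For the last claim, take $\beta(u,v)=uv^\dagger$.
\end{proof}

\section{Induced Equations}

We now turn to the converse: $G(X)=G(Y)$ should imply $X\sim Y$.

\subsection{Equality up to a Catalyst}

Rule (Q) is the classical identity defining quadratic maps, and the next proof follows the usual computation of the universal quadratic functor on a free module~\cite{Whitehead}.

\begin{lem}\label{lem:stable}
Over any $R$, if $G(X)=G(Y)$, then $X+Z\sim Y+Z$ for some $Z$.
\end{lem}
\begin{proof}
The claim is that $X=Y$ in the group completion of $\Ms(R^n)/{\sim}$. In that group, put $\{x,y\}:=[x+y]-[x]-[y]$. This bracket is symmetric. Rule (Q) says that it is biadditive, and rule (B) says that $\{ax,y\}=\{x,\bar ay\}$. For $v=\sum_iv_ie_i$, we get
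\[[v]=\sum_i[v_ie_i]+\sum_{i<j}\{v_i\bar v_je_i,\,e_j\}.\]
Summing over the vectors of $X$ gives
\[X=\sum_i\sum_{v\in X}[v_ie_i]+\sum_{i<j}\{G(X)_{ij}\,e_i,\,e_j\}.\]
By (N), the $i$-th inner sum depends only on $G(X)_{ii}$.
\end{proof}

\subsection{Borrowing the Catalyst}

Write $Z\preceq X$ if $Z+Z'\sim kX$ for some $Z'$ and some integer $k\geq1$. The next lemma is a standard argument on commutative semigroups (cf.~\cite{HZ}).

\begin{lem}\label{lem:absorb}
Suppose that $X+Z\sim Y+Z$, with $Z\preceq X$ and $Z\preceq Y$. Then there is $k\ge1$ such that $X+kX\sim Y+kX$, and $NX\sim NY$ for all $N\ge2k$.
\end{lem}
\begin{proof}
Choose one $k$ with $Z+Z'\sim kX$ and $Z+Z''\sim kY$. Adding $Z'$ or $Z''$ to the hypothesis gives $X+kX\sim Y+kX$ and $X+kY\sim Y+kY$. The first relation turns $NX$ into $kX+(N-k)Y$. Since $N-k\ge k$, the second turns this into $NY$.
\end{proof}

We need a supply of catalysts below $X$. When $R$ is a ring, put
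\[R_b:=\{a\in R\mid k-|a|^2\in\Sigma\text{ for some }k\in\N\},\qquad
\dom(X):=\{v\mid[v]\preceq X\}.\]
The set $R_b$ is the usual ring of bounded elements of real algebra. If all vectors of $Z$ lie in $\dom(X)$, then $Z\preceq X$.

\begin{lem}\label{lem:dom}
Let $R$ be a ring. Then $R_b$ is a subring, closed under the involution. The set $\dom(X)$ is an $R_b$-module containing the vectors of $X$. If $qv\in\dom(X)$ for an integer $q\ge1$, then $v\in\dom(X)$.
\end{lem}
\begin{proof}
The first claim follows from the identities
\[|a+b|^2+|a-b|^2=2|a|^2+2|b|^2,\qquad kl-|ab|^2=l(k-|a|^2)+|a|^2(l-|b|^2).\]
By (N), $[-y]\sim[y]$. Rule (Q) with $z=-y$ then gives
\begin{equation}\label{eq:par}
[x+y]+[x-y]\sim2[x]+2[y],
\end{equation}
so $\dom(X)$ is a subgroup. If $k=|a|^2+\sum_i|c_i|^2$, then $k[v]\sim[av]+\sum_i[c_iv]$ by (N), so $\dom(X)$ is stable under $R_b$. Finally, $[qv]\sim q^2[v]$ by (N).
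\end{proof}

\begin{lem}\label{lem:arch}
Let $R\subseteq\C$ be a ring of algebraic numbers. Then every non-zero element of $R$ divides a positive integer, and $R_b=R$. Moreover, for each non-zero $s\in\Sigma$, there is $l\in\N$ with $ls-1\in\Sigma$.
\end{lem}
\begin{proof}
The first claim follows from an integer polynomial equation with non-zero constant term.

Let $h=|a|^2$. For a large integer $k$, the element $k-h$ is positive under every real embedding of the number field $\Q(h)$. By Artin's theorem, it is a sum of squares in that field~\cite[Ch.~VIII]{Lam}. Clearing denominators gives $q^2(k-h)=\sum_ic_i^2$, with an integer $q\geq1$ and real numbers $c_i\in\Z[h]$. Thus $q^2k-h=(q^2-1)h+\sum_i|c_i|^2\in\Sigma$.

For the last claim, write $s=|b|^2+s'$ with $b\ne0$ and $s'\in\Sigma$. Choose $c\in R$ such that $bc=q$ is a positive integer, and $l$ such that $l-|c|^2\in\Sigma$. Then $ls-1=ls'+|b|^2(l-|c|^2)+(q^2-1)\in\Sigma$.
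\end{proof}

\subsection{Completeness}

\begin{thm}[Completeness]\label{thm:complete}
The theory $\cE$ is complete in each of the following cases:
\begin{enumerate}
\item $R$ is the Boolean semiring;
\item $R$ is a ring with $-1\in\Sigma$, for instance a ring of positive characteristic;
\item $R$ is a field;
\item $R\subseteq\C$ is an integrally closed ring of algebraic numbers with a proper unit vector.
\end{enumerate}
\end{thm}

Case (4) includes $\Z[1/2]$, $\Z[1/\sqrt2]$, and $\Z[1/q,\zeta]$ for every integer $q\ge2$ and every root of unity $\zeta$.

\begin{proof}
Let $X,Y\in\Ms(R^n)$ satisfy $G(X)=G(Y)$.

\runin{The Booleans.}
Rule (N) gives $2[x]\sim[x]$. If $x+y=y$, rule (Q) with $z=y$ then gives $[y]+[x]\sim[y]$. Hence (Q) simplifies to $[x+y+z]\sim[x+y]+[y+z]+[x+z]$. This splits every vector with at least three non-zero coordinates into vectors of smaller support. Therefore $X\sim\sum[e_i+e_j]$, summed over the pairs $i\le j$ with $G(X)_{ij}=1$. The same holds for $Y$.

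\runin{Rings with $-1\in\Sigma$.}
If $1+\sum_i|a_i|^2=0$, then $[x]+\sum_i[a_ix]\sim0$. So $\Ms(R^n)/{\sim}$ is a group, and the catalyst of Lemma~\ref{lem:stable} cancels.

\runin{Fields.}
We may assume $-1\notin\Sigma$. Then the characteristic is zero, and $\sum_i|a_i|^2=0$ forces all $a_i=0$. Padding with zeros, write $X$ and $Y$ as the columns of $n\times m$ matrices $x$ and $y$, so that $xx^\dagger=yy^\dagger$. The assignment $x^\dagger u\mapsto y^\dagger u$ is then a well-defined isometry between two subspaces of $R^m$. By Witt's theorem~\cite[Ch.~7]{Scharlau}, it extends to $R^m$. Hence $y=xU$ for a unitary matrix $U$.

The rows of $U$ have norm one, so $U$ and $U^{-1}=U^\dagger$ have entries in $R_b$. Apply Lemma~\ref{lem:stable}, over the ring $R_b$, to the columns of the identity matrix and of $U$. Then apply $x$ to the resulting relation. We obtain $X+Z\sim Y+Z$, where the vectors of $Z$ lie in $xR_b^m=yR_b^m$. Lemmas~\ref{lem:dom} and~\ref{lem:absorb} give $4^rX\sim4^rY$ for large $r$. Apply the map $v\mapsto v/2^r$ and use $4^r[v/2^r]\sim[v]$ to conclude.

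\runin{Algebraic Numbers: Finding the Catalyst.}
Let $K$ be the fraction field of $R$. The ring $R$ lies between $K$ and the ring of algebraic integers of $K$, so it is a Pr\"ufer domain. Finitely generated torsion-free modules over such a domain are projective~\cite[Ch.~III and~V]{FS}.

By Lemma~\ref{lem:span}, $X$ and $Y$ span the same subspace of $K^n$. Let $L$ be its intersection with $R^n$. Since $R^n/L$ is torsion-free, there is a linear projection of $R^n$ onto $L$. Applying it to the relation of Lemma~\ref{lem:stable} gives $X+Z\sim Y+Z$ with $Z\in\Ms(L)$. Every vector of $L$ has a positive integer multiple in the $R$-span of $X$, and likewise for $Y$. By Lemmas~\ref{lem:dom} and~\ref{lem:arch}, $Z\preceq X$ and $Z\preceq Y$. Let $k$ be given by Lemma~\ref{lem:absorb}.

\runin{Algebraic Numbers: Removing the Catalyst.}
For $s=\sum_i|a_i|^2\in\Sigma$, put $s\cdot[v]:=\sum_i[a_iv]$. By (N), this makes $\Ms(R^n)/{\sim}$ a $\Sigma$-semimodule. The proper unit vector gives $1=s+t$ with $s,t\in\Sigma$ non-zero. By Lemma~\ref{lem:arch}, choose $l$ with $ls-1,\,lt-1\in\Sigma$, and let $r\ge\max(3,2k,kl)$. Then
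\[rt-ks=(r-kl)t+k(lt-1)+kt\in\Sigma,\]
and symmetrically $rs-kt\in\Sigma$. Now expand
\[X\sim\sum_{j=0}^r\binom rj s^jt^{r-j}\cdot X .\]
The term $j=r-1$ equals $s^r\cdot kX+s^{r-1}(rt-ks)\cdot X$. Since $s^r\cdot(X+kX)\sim s^r\cdot(Y+kX)$, we can replace $X$ by $Y$ in the term $j=r$, leaving the other terms unchanged. In the same way, the term $j=1$ lets us replace $X$ by $Y$ in the term $j=0$. Each remaining term has $\binom rj\ge2k$, so $\binom rjX\sim\binom rjY$. All terms have now been converted, and $X\sim Y$.
\end{proof}

\section{Obstructions to Completeness}

\subsection{Bounded Theories}

\begin{thm}\label{thm:unbounded}
No bounded theory for $\MW^\dd$ is complete in any of the following cases:
\begin{enumerate}
\item $R$ is a ring without a proper unit vector, such as $\Z$ or $\Z[i]$;
\item $R\subseteq\C$ and $a+b=0$ forces $a=b=0$ in $R$, as in $\N$ or $\mathbb R_{\ge0}$;
\item $R=\Q[t]$ for a real transcendental number $t$.
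\end{enumerate}
\end{thm}
\begin{proof}
Take a sound theory whose equations have dimension at most $d$. Each of its moves replaces a submultiset $X'$ by some $Y'$, where $G(X')=G(Y')$ and $X'$ lies in the image of a linear map from $R^d$. By Lemma~\ref{lem:moves}, it suffices to find a property that all such moves preserve and that separates two multisets with the same Gram matrix.

Lemma~\ref{lem:span} applies in all three cases. Indeed, in case (1), non-zero scalars with $\sum_i|a_i|^2=0$ would form a proper unit vector together with $1$.

\runin{Cases (1) and (2).}
We use graphs of polynomials, as in the superimposed codes of Kautz and Singleton~\cite{KS}. Let $p>d+1$ be an odd prime, and index the coordinates by the plane $\mathbb F_p^2$. Let $X_0$ consist of the indicator vectors $\chi_\ell$ of the $p^2$ lines $v=au+b$. Let $Y_0$ consist of those of the $p^2$ parabolas $v=u^2+au+b$. In both families, a point lies on $p$ curves. Two distinct points lie on exactly one common curve if their abscissas differ, and on none otherwise. So $G(X_0)=G(Y_0)$.

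Call $X$ \emph{straight} if $G(X)=G(X_0)$ and every vector of $X$ is a multiple of some $\chi_\ell$. Then $X_0$ is straight and $Y_0$ is not. Consider a move from a straight $X$. In case (1), the entry of $G(X)$ at two points of $\ell$ shows that the coefficients $c$ of the multiples of $\chi_\ell$ in $X$ satisfy $\sum|c|^2=1$. There is thus exactly one such multiple, and its coefficient has norm one.

In any set of at most $d+1$ lines, each line has a \emph{private} point, lying on no other line of the set. If $X'$ involved $d+1$ lines, its coordinates at their private points would span $R^{d+1}$ in case (1), and $\C^{d+1}$ in case (2). Both are impossible inside the image of $R^d$. So $X'$ involves a set $S$ of at most $d$ lines, with private points $z_\ell$.

Every $v\in X'$ satisfies the linear equations $v=\sum_{\ell\in S}v_{z_\ell}\chi_\ell$. By Lemma~\ref{lem:span}, so does every $y\in Y'$. For distinct $\ell,\ell'\in S$, we also have
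\begin{equation}\label{eq:orth}
\sum_{y\in Y'}y_{z_\ell}\,\overline{y_{z_{\ell'}}}=G(X')_{z_\ell z_{\ell'}}=0 .
\end{equation}
In case (2), each term of this sum vanishes. In case (1), we have $\sum_{y\in Y'}|y_{z_\ell}|^2=1$, so exactly one $y$ has $y_{z_\ell}\ne0$, and this entry is invertible. By~\eqref{eq:orth}, the same $y$ cannot serve for two lines. In both cases, each $y\in Y'$ is a multiple of a single $\chi_\ell$. The move therefore preserves straightness.

\runin{Case (3).}
Let $n>d$ be a power of two with $n\geq 2$. Let $C$ be the matrix of multiplication by $\xi$ on the field $\Q[\xi]/(\xi^n+1)$, in the basis of powers of $\xi$. It is orthogonal, it is not symmetric, and it has no non-zero proper invariant subspace over $\Q$. Put $A=tI-C$ and $A'=tI-C^T$. Then $AA^T=A'A'^T$, so the columns of $A$ and of $A'$ have the same Gram matrix. The columns of $A$ lie in $A\Q^n$. Those of $A'$ do not all lie there, since $A'e=Ac$ with $e,c\in\Q^n$ forces $c=e$ and $C^Te=Ce$.

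We show that moves preserve the property of lying in $A\Q^n$. Write $X'=\sum_i[Ac_i]$, and let $W\subseteq\Q^n$ be the span of the $c_i$. Since $A$ is invertible over $\Q(t)$, we have $\dim W\le d<n$. By Lemma~\ref{lem:span}, $Y'=\sum_j[Ah_j]$ with $h_j\in W\otimes\Q(t)$.

Suppose that some $h_j$, viewed as a rational function of $t$, has a complex pole. Since $Ah_j$ is polynomial, the leading Laurent coefficient of $h_j$ at this pole is an eigenvector of $C$ in $W\otimes\C$. Then $\bigcap_{i\in\Z}C^iW$ is a non-zero proper invariant subspace over $\Q$, a contradiction. So the $h_j$ are polynomial. Finally, $\sum_jh_jh_j^T=\sum_ic_ic_i^T$ is constant, and its diagonal shows that all $h_j$ are constant.
\end{proof}

Case (3) shows that algebraicity cannot be dropped from Theorem~\ref{thm:complete}(4), even for a principal ideal domain containing $1/2$.

\subsection{Finite Theories}

Rule (N) is an infinite family, and some such family is needed.

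\begin{prop}\label{prop:finite}
If $R\subseteq\C$, no finite theory for $\MW^\dd$ is complete.
\end{prop}
\begin{proof}
The two multisets of a sound equation have the same span over $\C$, by Lemma~\ref{lem:span}. Given finitely many sound equations, there is thus a finitely generated subring $\Lambda\subset\C$ over which the two sides of each equation have the same span. All their moves preserve the $\Lambda$-span. A finitely generated ring has a finite residue field, so some prime $p$ is not invertible in $\Lambda$. The multisets $[p]$ and $p^2[1]$ of $\Ms(R)$ have the same Gram matrix, but their spans $p\Lambda$ and $\Lambda$ differ.
\end{proof}

\subsection{Number Fields}

\begin{thm}\label{thm:exact}
Let $R\subseteq\C$ be a subsemiring of a number field. Then $\cE$ is complete if and only if $R$ is an integrally closed ring with a proper unit vector. If $R$ is not a ring, or has no proper unit vector, then no bounded theory is complete.
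\end{thm}
\begin{proof}
Suppose that $R$ contains $a$ and $-a$ for some $a\ne0$. Then it contains $a\Z[a]$, hence a negative integer, hence $-1$. So either $R$ is a ring or it falls under Theorem~\ref{thm:unbounded}(2). In view of Theorems~\ref{thm:complete} and~\ref{thm:unbounded}, it remains to show that $\cE$ is incomplete when $R$ is a ring that is not integrally closed.

By the Krull--Akizuki theorem, such a ring is Noetherian of dimension one~\cite[\S11]{Matsumura}. It is not Dedekind, so it has a non-invertible maximal ideal $\m$. Let $K$ be its fraction field and $S:=\{s\in K\mid s\m\subseteq R\}$. As $\m\subseteq S\m\subsetneq R$, we have $S\m=\m$. For non-zero $c\in\m$, the ring $R/cR$ is Artinian, so some $b\notin cR$ satisfies $b\m\subseteq cR$. Then $s:=b/c$ lies in $S\setminus R$. Thus $1$ and $s$ are independent in the $R/\m$-vector space $S/\m$.

Let $w\in R^r$ list generators of $\m$, and put $x=(w,0)$ and $y=(0,\bar w)$ in $R^{2r}$. Then
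\[L:=R^{2r}\cap(Kx+Ky)=\{ax+\bar by\mid a,b\in S\}.\]
Define $\mu(ax+\bar by):=a\otimes b\in(S/\m)\otimes_{R/\m}(S/\m)$, and extend $\mu$ additively to $\Ms(L)$. By Lemma~\ref{lem:span}, an instance of (N), (B) or (Q) with one side in $\Ms(L)$ has both sides there. Its vector variables then lie in $L$, unless it is an instance of (N) with all scalars zero. Since $\mu$ is the diagonal of a sesquilinear map on $L$, Proposition~\ref{prop:sound} shows that $\sim$ preserves $\mu$. However, the multisets
\[[sx+y]+[x]+[\bar sy]\qquad\text{and}\qquad[x+\bar sy]+[sx]+[y]\]
of $\Ms(L)$ have the same Gram matrix, while their values under $\mu$ are $s\otimes1\ne1\otimes s$.
\end{proof}

\section{Completeness for Every Semiring}

The obstructions disappear if derivations may pass through maps that are not completely positive. Over $\C$, a language for such maps is given in~\cite{HP}.

Let $\MW^{\dd\kk}$ be obtained by freely adding to $\MW^\dd$ a state $\kk:\varnothing\to\underline2$, with semantics
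\[\kappa:=e_0e_0^T+e_1e_2^T+e_2e_1^T.\]
A matrix $\varphi:H_{\underline2}\to H_\cB$ is a triple of columns $(z,x,y)$, and $\varphi\kappa\varphi^\dagger=zz^\dagger+xy^\dagger+yx^\dagger$. For a multiset $T$ of triples, let $\st(T):=C\circ\kk$, where $C$ is a diagram of $\MW^\dd$ with $\Kr(C)=T$. This is well defined modulo (S). In this section, $[z]$ abbreviates $[(z,0,0)]$, and $\{x,y\}$ abbreviates $[(0,x,y)]$.

The theory $\cE^\kk$ contains (S) and, with $e_{ij}:=e_i\otimes e_j$, the two equations
\begin{gather*}
\id_\varnothing\equiv e_0^T\circ\kk,\\
\kk\parallel\kk\equiv\st\big([e_{00}]+\{e_{01},e_{02}\}+\{e_{10},e_{20}\}+\{e_{11},e_{22}\}+\{e_{12},e_{21}\}\big).
\end{gather*}
It also contains an equation for each of the following identities:
\begin{align}
[(z,x,y)]&=[z]+\{x,y\},\tag{K1}\\
[x+y]&=[x]+[y]+\{x,y\},\tag{K2}\\
\{x+y,z\}&=\{x,z\}+\{y,z\},\tag{K3}\\
\{ax,y\}&=\{\bar ay,x\},\tag{K4}\\
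\textstyle\sum_i[a_ix]+\{cx,x\}&=\textstyle\sum_j[b_jx]+\{c'x,x\}.\tag{K5}
\end{align}
In (K5), we require $\sum_i|a_i|^2+c+\bar c=\sum_j|b_j|^2+c'+\bar c'$. The equation associated with an identity $T=T'$ is
\[\st\big(T+[(e_0,e_1,e_2)]\big)\equiv\st\big(T'+[(e_0,e_1,e_2)]\big),\]
on a wire of type $\underline5$, with $x,y,z$ read as $e_3,e_4,e_5$. All equations of $\cE^\kk$ have dimension at most $9$.

\begin{thm}[Universality and Completeness]\label{thm:all}
For every commutative semiring with involution, $\cE^\kk$ is complete for $\MW^{\dd\kk}$. The Choi matrices of diagrams are exactly the Hermitian matrices whose diagonal entries have the form $s+c+\bar c$, with $s\in\Sigma$ and $c\in R$.
\end{thm}
\begin{proof}
Soundness follows by expanding both sides of each equation. Sliding the copies of $\kk$ to the top puts any state in the form $C\circ(\kk\parallel\dots\parallel\kk)$, with $C$ in $\MW^\dd$. The first two equations bring the number of copies to exactly one. So every state is equal to some $\st(T)$.

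Each identity $T=T'$ can be used with arbitrary vectors and inside any sum. Indeed, let $\varphi$ vanish on $e_0,e_1,e_2$, let $Z$ be a multiset of triples, and extend each $\psi\in Z$ by zero on $e_3,e_4,e_5$. Composing the associated equation with a diagram of multiset $[\varphi]+\sum_{\psi\in Z}[\psi]$ gives $\st(\varphi T+Z)\equiv\st(\varphi T'+Z)$.

Rule (K4) with $a=1$ gives $\{x,y\}=\{y,x\}$. With $a=0$ and $x=0$, it gives $\{0,y\}=0$. It also gives $\{ae_i,be_j\}=\{a\bar be_i,e_j\}$. Expanding all vectors in the basis with (K1)--(K3), and then collecting terms, we reach the normal form
\[\sum_i\Big(\sum_k[a_{ik}e_i]+\{c_ie_i,e_i\}\Big)+\sum_{i<j}\{g_{ij}e_i,e_j\}.\]
Its semantics is the Hermitian matrix with entries $g_{ij}$ above the diagonal and $\sum_k|a_{ik}|^2+c_i+\bar c_i$ on the diagonal. This proves the description of the Choi matrices. Two normal forms with the same semantics have the same $g_{ij}$, and (K5) identifies their diagonal parts.
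\end{proof}

In particular, over every $R$, all valid equalities between diagrams of $\MW^\dd$ are derivable in $\cE^\kk$.

\section{Comparison with Other Graphical Languages}

\subsection{ZX-Calculus}

Let $R=\Z[i,1/\sqrt2]=\Z[1/2,\omega]$, with $\omega=e^{i\pi/4}$. The Clifford+T ZX-calculus is universal and complete for the $2^m\times2^n$ matrices over $R$~\cite{JPV}. Propositions~\ref{prop:univ} and~\ref{prop:finite} and Lemmas~\ref{lem:kraus} and~\ref{lem:moves} use only Theorem~\ref{thm:pure} and wires of dimension two, so they hold for this language too.

Add a discard $\dd$ on qubits, with the equations
\begin{equation}\tag{I}
\dd\circ e_0\equiv\id_\varnothing,\qquad\dd\circ H\equiv\dd,\qquad\dd\circ T\equiv\dd,\qquad\dd^2\circ\mathrm{CNOT}\equiv\dd^2,
\end{equation}
where $H$ is the Hadamard gate and $T=\operatorname{diag}(1,\omega)$. These are instances of the discard construction. For each odd prime $p$, fix a diagram $D_p$ with multiset $[e_0^T]+p^2[e_1^T]$, and consider the one-qubit equation
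\begin{equation}\tag{N$_p$}
\dd\circ\operatorname{diag}(1,p)\equiv D_p .
\end{equation}

\begin{thm}\label{thm:zx}
The equations \textup{(I)} and \textup{(N$_p$)}, for all odd primes $p$, are complete for the Clifford+T ZX-calculus with discard. No equation \textup{(N$_p$)} follows from the others. No finite theory is complete.
\end{thm}
\begin{proof}
Every multi-qubit unitary over $R$ is computed by a circuit of $H$, $T$ and CNOT gates, with an ancilla that starts and ends at $0$~\cite{GS}. By (I), the discard therefore absorbs all these unitaries, and in particular (S) holds. Apply Lemma~\ref{lem:moves}(2) to the absorption of $T$, to the absorption of the controlled Hadamard gate, and to (N$_p$). We obtain the moves
\[[\omega x]\approx[x],\qquad
[x]+[y]\approx\Big[\frac{x+y}{\sqrt2}\Big]+\Big[\frac{x-y}{\sqrt2}\Big],\qquad
[px]\approx p^2[x].\]
Let $\approx$ be the equivalence they generate, compatible with sums. Taking $y=0$ gives $[x]\approx2[x/\sqrt2]$. It follows that~\eqref{eq:par} holds for $\approx$, and that $[qx]\approx q^2[x]$ for every integer $q\ge1$.

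We first recover Lemma~\ref{lem:stable}. In the group completion, multiplication by $2$ is invertible, its inverse being induced by $x\mapsto x/\sqrt2$. Following Jordan and von Neumann~\cite{JvN}, equation~\eqref{eq:par} gives
\begin{align*}
[x+y+z]+[x+y-z]&=2[x+y]+2[z],\\
[x+y+z]+[x-y+z]&=2[x+z]+2[y],\\
[x+y-z]+[x-y+z]&=2[x]+4[y]+4[z]-2[y+z].
\end{align*}
The sum of the first two lines minus the third is twice (Q). So (Q) holds in the group, and the bracket $\{x,y\}=[x+y]-[x]-[y]$ is biadditive. The scalars $a$ satisfying $\{ax,y\}=\{x,\bar ay\}$ for all $x,y$ form a subring. It contains $1/2$ by biadditivity and $\omega$ by the first move, so (B) holds in the group. Finally, $2[ax]=\{ax,ax\}=\{|a|^2x,x\}$ is additive in $|a|^2$, which gives (N). The proof of Lemma~\ref{lem:stable} now applies to $\approx$.

Define $\dom(X)$ using $\approx$. It is a subgroup by~\eqref{eq:par}. It is stable under $\omega$ and $1/2$, so it is an $R$-module. It contains $v$ whenever it contains a positive integer multiple of $v$. These facts and Lemma~\ref{lem:stable} are all that the step ``Finding the Catalyst'' of Theorem~\ref{thm:complete} uses about the relation, and $R$ is integrally closed. So $G(X)=G(Y)$ implies $4^rX\approx4^rY$ for large $r$. Applying $v\mapsto v/2^r$ gives $X\approx Y$, which proves completeness.

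For independence, fix $p$ and let $\Lambda=\Z_{(p)}[\omega]$. In this ring, every prime except $p$ is invertible. All the other equations preserve $\Lambda$-spans, and (N$_p$) does not. The last claim is Proposition~\ref{prop:finite}.
\end{proof}

A family of independent equations indexed by primes also appears in the pure ZX-calculus, as cyclotomic supplementarity~\cite{JPVW}. It involves angles outside the Clifford+T fragment, whereas the family (N$_p$) arises within that fragment.

\subsection{Quantum Circuits}

Cl\'ement, Delorme and Perdrix~\cite{CDP} show that a complete theory for unitary circuits needs equations on unboundedly many qubits, and that ancillas or discards remove this need. Theorem~\ref{thm:unbounded} is a lower bound of the same kind, by a different argument. Here the discard creates the need, and the obstruction depends on the scalars.

\subsection{ZW-Calculus with Transposition}

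Carette, Hoffreumon, Larroque and Vilmart~\cite{HP} add a transposition to the ZW-calculus, and prove completeness for Hermiticity-preserving maps over $\C$ through a normal form for Hermitian matrices. Theorem~\ref{thm:all} follows their idea. It uses a different generator and needs neither subtraction nor division.

\subsection{Tensor-Plus Calculus}

The Tensor-Plus calculus~\cite{TP} improves on~\cite{MW} in another direction, by removing the world annotations. Its completeness theorem is for the pure semantics, over any commutative semiring.

\section{Conclusion}

The completeness theorem of the Many-Worlds calculus extends to mixed states over every commutative semiring with involution, provided one auxiliary generator is allowed. With the discard alone, the three leading examples of~\cite{MW} separate: the same bounded theory is complete for quantum and for non-deterministic weights, while none is complete for probabilistic weights.

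We have not classified all semirings that admit a bounded complete theory with the discard alone. Inside number fields, the remaining case is that of rings that have a proper unit vector and are not integrally closed. There $\cE$ is incomplete, but another bounded theory might be complete. Our lower bounds also do not cover rule schemes that range over all types, since their instances have unbounded dimension.

\begin{thebibliography}{99}

\bibitem{HP} T.~Carette, T.~Hoffreumon, \'E.~Larroque, R.~Vilmart. Complete graphical language for Hermiticity-preserving superoperators. \emph{LICS}, 2023. arXiv:2302.04212.

\bibitem{discard} T.~Carette, E.~Jeandel, S.~Perdrix, R.~Vilmart. Completeness of graphical languages for mixed states quantum mechanics. \emph{ICALP}, 2019. arXiv:1902.07143.

\bibitem{MW} K.~Chardonnet, M.~de Visme, B.~Valiron, R.~Vilmart. The Many-Worlds Calculus. \emph{Logical Methods in Computer Science} 21(2:13), 2025. arXiv:2206.10234.

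\bibitem{TP} K.~Chardonnet, M.~de Visme, B.~Valiron, R.~Vilmart. The Tensor-Plus Calculus. arXiv:2512.21965, 2025.

\bibitem{CDP} A.~Cl\'ement, N.~Delorme, S.~Perdrix. Minimal equational theories for quantum circuits. \emph{LICS}, 2024. arXiv:2311.07476.

\bibitem{FS} L.~Fuchs, L.~Salce. \emph{Modules over Non-Noetherian Domains}. AMS, 2001.

\bibitem{GS} B.~Giles, P.~Selinger. Exact synthesis of multiqubit Clifford+T circuits. \emph{Physical Review A} 87, 032332, 2013.

\bibitem{HZ} E.~Hewitt, H.~S.~Zuckerman. The $\ell_1$-algebra of a commutative semigroup. \emph{Transactions of the AMS} 83, 1956.

\bibitem{JPV} E.~Jeandel, S.~Perdrix, R.~Vilmart. Completeness of the ZX-calculus. \emph{Logical Methods in Computer Science} 16(2:11), 2020.

\bibitem{JPVW} E.~Jeandel, S.~Perdrix, R.~Vilmart, Q.~Wang. ZX-calculus: cyclotomic supplementarity and incompleteness for Clifford+T quantum mechanics. \emph{MFCS}, 2017.

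\bibitem{JvN} P.~Jordan, J.~von Neumann. On inner products in linear, metric spaces. \emph{Annals of Mathematics} 36, 1935.

\bibitem{KS} W.~H.~Kautz, R.~C.~Singleton. Nonrandom binary superimposed codes. \emph{IEEE Transactions on Information Theory} 10, 1964.

\bibitem{Lam} T.~Y.~Lam. \emph{Introduction to Quadratic Forms over Fields}. AMS, 2005.

\bibitem{Matsumura} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{Scharlau} W.~Scharlau. \emph{Quadratic and Hermitian Forms}. Springer, 1985.

\bibitem{CPM} P.~Selinger. Dagger compact closed categories and completely positive maps. \emph{Electronic Notes in Theoretical Computer Science} 170, 2007.

\bibitem{Toffoli} T.~Toffoli. Reversible computing. \emph{ICALP}, 1980.

\bibitem{Whitehead} J.~H.~C.~Whitehead. A certain exact sequence. \emph{Annals of Mathematics} 52, 1950.

\end{thebibliography}

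\end{document}
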